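\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Que}[Thm]{Question}

\newcommand{\BoP}{\noindent {\sc Proof: }}
\newcommand{\EoP}{\hfill$\Box$\vspace{6pt}}
\newcommand{\NoP}{\hfill$\Box$}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}

\title{Billiard knots in a tetrahedron and in regular prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a tetrahedron in which all billiard knots are unknotted heptagons.
This disproves the conjecture, stated by Przytycki in 1998, that every polytope
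contains infinitely many types of billiard knots. We also answer his question
about rooms with a regular polygonal floor: every knot is a billiard knot in
such a room.
\end{abstract}

\pagestyle{myheadings}
\markboth{\sc Billiard knots in a tetrahedron and in regular prisms}
{\sc Billiard knots in a tetrahedron and in regular prisms}

\section{Introduction to billiard knots in polyhedra}

The study of knotted billiard trajectories began with \cite{JP} and \cite{L1}.
The conjecture of V.~Jones and J.~Przytycki that every knot occurs in some
polytope was proved by P.-V.~Koseleff and D.~Pecker \cite{KP}. In Przytycki's
survey \cite{Pr} it is accompanied by two problems which, as far as we know,
have remained open (Conjecture 6.8 and the list of questions after it):

\begin{enumerate}
\item[(A)] the conjecture that each polytope contains billiard knots of
infinitely many types,
\item[(B)] the question whether all knots occur in rooms whose floor is a
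regular polygon.
\end{enumerate}

We show that (A) is false (Theorem \ref{tetra}) and that the answer to (B) is
yes (Theorem \ref{prism}). We use the following terminology.

\begin{Def}
{\rm
A {\sl billiard curve} in a convex polyhedron is a closed polygonal path whose
vertices are interior points of faces and which obeys the law of reflection at
each vertex. Its self-intersections are called {\sl singularities}. A billiard
curve without singularities is a {\sl billiard knot}. A {\sl regular prism} is a
right prism over a regular polygon.
}
\end{Def}

\begin{Exs}\label{known}
{\rm
1.) The cube. Its billiard knots are the Lissajous knots of \cite{BHJS}, see
\cite{JP}. There are infinitely many types \cite{L1}, so (A) holds for the cube.

\medskip\noindent
2.) The round cylinder. C.~Lamm and D.~Obermeyer \cite{LO} proved that its
billiard knots are periodic or ribbon, and that $5_2$ and $8_{10}$ do not occur.
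The torus knots $t(p,q)$ with $q\ge 2p+1$ occur in the cylinder and also in
regular prisms \cite{JP}.

\medskip\noindent
3.) Irregular floors. The prisms in \cite{KP} are obtained by perturbing a star
polygon generically and fitting the walls to it. Pecker \cite{Pe} showed that a
non-circular elliptic cylinder contains all knots. In both cases the arclengths
of the crossings are made rationally independent, and then Kronecker's theorem
is applied. Neither construction gives a regular floor.
}
\end{Exs}

Our starting point is the analysis of singular crossings in
\cite[Section 2]{LO}. Suppose that the height of a curve is a sawtooth function
with $m$ maxima and phase $\phi$. A crossing with parameters $t,t'$ is singular
if and only if $m(t-t')$ or $m(t+t')+2\phi$ is an integer. Singularities of the
first kind cannot be removed by a change of phase. Lamm and Obermeyer exclude
them by the rational independence of cotangents. Singularities of the second
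kind come with a mirror symmetry, which leads to their ribbon disks.

In Sections \ref{secT} and \ref{secU} we find a room in which singularities of
the first kind almost never can be avoided. In Sections
\ref{secP}--\ref{secK} we start from a mirror symmetric path in a regular polygon
and shift it off its symmetric position. At each crossing exactly one of $t+t'$
and $t-t'$ moves, and the speeds are rationally independent tangents. From
\cite{KP} and \cite{Pe} we borrow the use of star polygons and of Kronecker's
theorem, and the idea of proving independence by means of poles.

\section{Elementary properties of billiard knots in a tetrahedron}\label{secT}

\begin{Def}
{\rm
Let $T=\{x\in\RR^3: x_1\ge x_2\ge x_3\ge 0,\ x_1+x_2\le 1\}$. This is the
tetrahedron with vertices $(0,0,0)$, $(1,0,0)$, $(\frac12,\frac12,0)$ and
$(\frac12,\frac12,\frac12)$.
}
\end{Def}

We recall some standard facts, see \cite[V.3 and VI.2]{B}. The reflections in
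the faces of $T$ generate the affine Weyl group $W$ of type $\widetilde B_3$. It
consists of the maps $x\mapsto Ax+\lambda$, where $A$ is a signed permutation
matrix and $\lambda$ belongs to
\[
\Lambda=\{\lambda\in\ZZ^3:\lambda_1+\lambda_2+\lambda_3 \mbox{ is even}\}.
\]
We call the nine vectors $e_i$ and $e_i\pm e_j$ ($i<j$) {\sl roots}. The
{\sl mirrors} of $W$ are the planes $\langle a,x\rangle=k$, with $a$ a root and
$k\in\ZZ$. The orbit of a point $x$ meets $T$ in exactly one point $p(x)$, and
the stabilizer of $x$ is generated by the reflections in the mirrors through
$x$.

Let $K$ be a billiard knot in $T$. By unfolding we get a line $u(t)=u(0)+tv$ such
that $p(u(t))$ runs through $K$ with constant speed. The line is not contained
in a mirror, and none of its points lies on two mirrors. We are free to replace
it by its image under an element of $W$.

\begin{Lem}\label{period}
If $p(u(t_0))=p(u(t_0+\tau))$ for one $t_0$, then there is a $w\in W$ with
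$w(u(t))=u(t+\tau)$ for all $t$. The linear part of $w$ fixes $v$.
\end{Lem}

\BoP
Since $K$ has no singularities, $\tau$ is a period of $p\circ u$. On an interval
where $u(t)$ and $u(t+\tau)$ avoid the mirrors, one and the same $w\in W$ maps
$u(t)$ to $u(t+\tau)$. Both sides are affine in $t$, so the equation holds
everywhere.
\EoP

Some power of $w$ is a translation. Applying this to a period $\tau\ne0$, we see
that $v$ is proportional to a lattice vector. From now on the parameter is
scaled so that $v$ is a primitive vector of $\Lambda$.

The next lemma describes the non-removable singularities. For the cube it
corresponds to the familiar condition that the frequencies of a Lissajous knot
are pairwise coprime.

\begin{Lem}\label{nonrem}
Let $a$ be a root with $\langle a,v\rangle\ne0$. If $\tau v\in\Lambda+\RR a$, then
$\tau\in\ZZ$.
\end{Lem}

\BoP
Write $\tau v=\lambda+\mu a$ and let $S$ be the linear reflection in $a^\perp$.
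The function $\langle a,u(t)\rangle$ takes all real values, so there is a $t_0$
with $Su(t_0)=u(t_0)+\mu a$. The element $w_0(x)=Sx+\lambda$ of $W$ maps $u(t_0)$
to $u(t_0+\tau)$. Let $w$ be as in Lemma \ref{period}, with linear part $A$.

The map $w_0^{-1}w$ fixes $u(t_0)$, and this point lies on at most one mirror.
Hence $A=S$ or $A=SS'$ with a reflection $S'$. Because $Av=v\ne Sv$ we are in the
second case, and $S'v=Sv$. Only one reflection maps $v$ to $Sv\neq v$, so $S'=S$.
Thus $w$ is the translation by $\tau v$, and $\tau v\in\Lambda$.
\EoP

We make this explicit by dividing out $\RR a$. For $a=e_3$ the map
$x\mapsto(x_1,x_2)$ sends $\Lambda$ onto $\ZZ^2$. For $a=e_1\mp e_2$ the map
$x\mapsto(x_1\pm x_2,x_3)$ sends $\Lambda$ onto
$\Lambda'=\{(k,l)\in\ZZ^2:k\equiv l \bmod 2\}$. Taking $\tau=\frac1d$ with $d\ge2$
in the lemma, we obtain:

\begin{Cor}\label{prim}
a) If $v_3\ne0$, then $\gcd(v_1,v_2)=1$. The same holds with the indices
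permuted.

\noindent
b) If $v_1\ne v_2$, then $(v_1+v_2,v_3)$ is a primitive vector of $\Lambda'$.

\noindent
c) If $v_1\ne -v_2$, then $(v_1-v_2,v_3)$ is a primitive vector of $\Lambda'$.\NoP
\end{Cor}

\section{A polytope with only one knot type}\label{secU}

We first determine the direction of the line $u$ and then its position.

\begin{Prop}\label{line}
Up to the action of $W$ and a shift of the parameter,
\[
u(t)=(t+\tfrac12,\ t,\ 2t+c)
\]
for some $c\in\RR$. The least period of $p\circ u$ is $\frac12$.
\end{Prop}

\BoP
By Corollary \ref{prim}a) the coordinates of $v$ are not all even. Their sum is
even, so exactly two are odd. After a signed permutation we may assume that
$v_1,v_2$ are odd, $v_1>0$ and $v_3\ge0$. Changing the sign of $v_2$ alters
$v_1+v_2$ by $2$ modulo $4$. Hence we may also assume
$v_1+v_2\equiv v_3 \pmod 4$.

Now $(v_1+v_2,v_3)\in2\Lambda'$, and b) gives $v_1=v_2$. It follows that
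$v_3\equiv2 \pmod 4$. In particular $v_3\ne0$, and a) gives $v_1=1$. Finally
$(0,v_3)$ is primitive in $\Lambda'$ by c), so $v=(1,1,2)$.

The only signed permutations which fix $v$ are the identity and the exchange of
$x_1$ and $x_2$. Therefore in Lemma \ref{period} the map $w^2$ is the translation
by $2\tau v$, and all periods of $p\circ u$ lie in $\frac12\ZZ$.

Write $u(t)=(t+b,t,2t+c)$. The rotation $x\mapsto(x_2,-x_3,-x_1)$ belongs to $W$,
and for $t_0=\frac{b-c}{3}$ it maps $u(t_0)$ to $u(t_0-b)$. So $b$ is a period and
$b\in\frac12\ZZ$. As $u$ does not lie in a mirror, $b$ is not an integer. A
translation by a multiple of $(1,0,1)$ makes $b=\frac12$. Then
$x\mapsto(x_2+1,x_1,x_3+1)$ is an element of $W$ which maps $u(t)$ to
$u(t+\frac12)$.
\EoP

\begin{Thm}\label{tetra}
Every billiard knot in $T$ has seven edges and is a trivial knot.
\end{Thm}

\BoP
The sum of $|\langle a,v\rangle|$ over the nine roots is $14$. This is the number
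of mirrors met for $0\le t<1$, so there are seven vertices in a period.

We use the first coordinate $p_1$ of $p$ as a height function. For all
$x\in\RR^3$ we have
\[
|p_1(x)-\tfrac12|=\min_i\ \dist(x_i,\tfrac12+\ZZ).
\]
If this number is not zero, then $p_1(x)>\frac12$ exactly when the point of
$\ZZ^3$ nearest to $x$ has odd coordinate sum. Both statements are invariant under
$W$, and they are clear for $x\in T$. With $t_1=\frac14-\frac c2$ we get
\[
|p_1(u(t))-\tfrac12|=\min\{\dist(t,\tfrac12\ZZ),\ 2\dist(t-t_1,\tfrac12\ZZ)\}.
\]
Here $t_1\notin\frac12\ZZ$, for otherwise $u(0)=(\frac12,0,c)$ would lie on the
mirror $x_2=0$ and on a mirror $x_1-x_3=k$. So there are exactly two zeros in a
period.

Between consecutive zeros the right hand side is a minimum of non-constant
affine functions, and hence it has a single local maximum. At $t_1$ only the
third coordinate of $u$ passes through $\frac12+\ZZ$, so $p_1-\frac12$ changes its
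sign there. We conclude that $p_1$ has one local maximum and one local minimum on
$K$. A knot with one bridge is trivial.
\EoP

\begin{Cor}
Conjecture {\rm (A)} is false, even for tetrahedra.\NoP
\end{Cor}

\begin{Ex}
{\rm
The trivial knot does occur. For $c=\frac18$ the line meets the mirrors, one at a
time, at $t=0,\frac18,\frac14,\frac7{24},\frac38,\frac7{16},\frac{11}{24}$ modulo
$\frac12$. For $0\le t<\frac12$ the distances of its coordinates from $\ZZ$ are
$\frac12-t$, $t$ and $\dist(2t+\frac18,\ZZ)$. This unordered triple is invariant
under $W$. If it is the same for $t\neq t'$, then $t'=\frac12-t$ and
$2t+\frac18\equiv\pm(-2t+\frac18) \pmod 1$. Hence $t=t'=\frac14$, a contradiction.
}
\end{Ex}

\begin{Rem}
{\rm
There is no shortage of billiard curves in $T$: every line with rational
direction which misses the edges of the tiling folds to one. They fail to be
knots mainly for a reason modulo $2$. Each of the seven non-zero classes of
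$\Lambda/2\Lambda$ contains a vector perpendicular to a mirror, namely
$e_i\pm e_j$ or $2e_1$. For the cube this is true of only three classes.
}
\end{Rem}

\section{A family of billiard paths in regular polygons}\label{secP}

In this section and the next we fix an odd number $s\ge3$ and a prime $R>4s$, and
we put $B=\frac{\pi s}{2R}$. The star polygon $\{2R/s\}$ has the consecutive
vertices $e^{2iBj}$, $j\in\ZZ/2R\ZZ$. We will deform it into billiard paths in the
regular $n$-gon
\[
\Pi_n=\{z\in\CC:\mathop{\rm Re}(ze^{-i\nu})\le1 \mbox{ for all }
\nu\in\tfrac{2\pi}{n}\ZZ\}.
\]
The deformation has two small parameters $\delta$ and $x$. Later $\delta$ will be
$\frac\pi n$.

Let $\|y\|$ be the distance of $y\in\RR$ from $2R\ZZ$. For $j\in\ZZ$ we define
\[
\tau_j=\|j\|-\frac R2,\qquad a_j=B+\tau_j\delta+(-1)^j\eta,
\]
where $\eta=\eta(\delta)$ is the analytic function with $\eta(0)=0$ and
\begin{equation}\label{eta}
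\tan\eta\,\tan\frac{R\delta}{2}=\tan^2\frac\delta2 .
\end{equation}
Thus $\eta=\frac{\delta}{2R}+O(\delta^3)$. The numbers $2\tau_j$ are odd integers,
$\tau_{j+R}=-\tau_j$, and $a_{-j}=a_j=a_{j+2R}$. The purpose of (\ref{eta}) is the
following closing condition.

\begin{Lem}\label{close}
$\sum_{j=1}^{2R}(-1)^j\cos a_j=0$.
\end{Lem}

\BoP
Since $\tau_{j+R}=-\tau_j$ and $R$ is odd, the sum equals
\[
-\sin B\,\Bigl(\cos\eta\sum_{j=1}^{2R}(-1)^j\sin\tau_j\delta
+\sin\eta\sum_{j=1}^{2R}\cos\tau_j\delta\Bigr).
\]
For $0\le j<R$ we have $\tau_{j+1}=\tau_j+1$ and therefore
\[
\sin\tau_{j+1}\delta-\sin\tau_j\delta
=\tan\tfrac\delta2\,(\cos\tau_j\delta+\cos\tau_{j+1}\delta).
\]
We add these equations, once with alternating signs and once without. Because
$\tau_{-j}=\tau_j$ this gives
\[
\sum_{j=1}^{2R}(-1)^j\sin\tau_j\delta=-2\cos\tfrac{R\delta}2\tan\tfrac\delta2,\qquad
\sum_{j=1}^{2R}\cos\tau_j\delta=2\sin\tfrac{R\delta}2\cot\tfrac\delta2 .
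\]
Now the bracket vanishes by (\ref{eta}).
\EoP

\begin{Def}
{\rm
We define $\nu_j$, $h_j$ and $y_j$ for $j\in\ZZ$ by
\[
\begin{array}{ll}
\nu_0=0, & \nu_{j+1}=\nu_j+a_j+a_{j+1},\\[2pt]
h_0=\cos a_0+x,\quad & h_{j-1}+h_j=2\cos a_j,
\end{array}
\qquad y_j=\frac{h_j-\cos a_j}{\sin a_j}.
\]
Let $\Gamma(\delta,x)$ be the polygonal path with the vertices
$V_j=e^{i\nu_j}(1+iy_j)$. We call $V_jV_{j+1}$ its $j$-th {\sl chord}.
}
\end{Def}

We have $\nu_{j+2R}=\nu_j+4RB=\nu_j+2\pi s$, and $h_{j+2R}=h_j$ by Lemma
\ref{close}. So the path closes after $2R$ chords. It depends continuously on
$(\delta,x)$, and $\Gamma(0,0)$ is the star polygon. The dependence on $x$ is given
by $h_j(x)=h_j(0)+(-1)^jx$. For $x=0$ we have $h_{-1-j}=h_j$ and $y_{-j}=-y_j$, so
that $\Gamma(\delta,0)$ is symmetric with respect to the real axis.

Put $d_j=\nu_j+a_j=\nu_{j+1}-a_{j+1}$. A direct multiplication shows
\begin{equation}\label{chord}
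\begin{array}{rcl}
V_j&=&e^{id_j}\bigl(h_j+i(y_j\cos a_j-\sin a_j)\bigr),\\[2pt]
V_{j+1}&=&e^{id_j}\bigl(h_j+i(y_{j+1}\cos a_{j+1}+\sin a_{j+1})\bigr).
\end{array}
\end{equation}
Hence the $j$-th chord has direction $ie^{id_j}$.

\begin{Prop}\label{path}
If $n$ is a sufficiently large multiple of $2R$ and $|x|$ is sufficiently small
(depending on $n$), then $\Gamma(\frac\pi n,x)$ is a periodic billiard path in
$\Pi_n$.
\end{Prop}

\BoP
Let $\delta=\frac\pi n$. We have $\nu_{j+1}-\nu_j=2B+(\tau_j+\tau_{j+1})\delta$. Here
$B\in\delta\ZZ$ because $2R$ divides $n$, and $\tau_j+\tau_{j+1}$ is even because $R$
is odd. Thus $\nu_j\in2\delta\ZZ$, and $V_j$ lies on the line through the side of
$\Pi_n$ with normal $e^{i\nu_j}$. The directions of the two chords at $V_j$ are
$ie^{i(\nu_j\mp a_j)}$, so the law of reflection holds.

It remains to show that $V_j$ is an interior point of the side, that is
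$|y_j|<\tan\delta$. By continuity and symmetry we may assume $x=0$ and
$0\le j\le R$. We have $y_0=0$ and
\[
y_j\sin a_j+y_{j+1}\sin a_{j+1}=\cos a_{j+1}-\cos a_j .
\]
For $0\le j<R$ the difference $a_{j+1}-a_j$ is $\delta-2(-1)^j\eta$. Hence
\[
y_j+y_{j+1}=-\delta\Bigl(1-\frac{(-1)^j}{R}\Bigr)+O(\delta^2).
\]
By induction $y_j=-\frac jR\delta+O(\delta^2)$ for even $j$, and
$y_j=-(1-\frac jR)\delta+O(\delta^2)$ for odd $j$. As $R$ is odd, this gives
$|y_j|\le(1-\frac1R)\delta+O(\delta^2)$, which is less than $\tan\delta$ for large
$n$.
\EoP

We turn to the crossings. The chords of the star polygon are tangent to a circle,
so its self-intersections are transverse double points. For small $\delta$ and $x$
the path $\Gamma(\delta,x)$ therefore has the same diagram. Its crossings are the
pairs $c=(j,r)$ with $j\in\ZZ/2R\ZZ$ and $1\le r\le s-1$. At $c$ the chord $j$ meets
the chord $k=j+\ell$, where
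\[
\ell s\equiv r \pmod{2R},\qquad 0<\ell<2R .
\]
The numbers $\ell$ and $r$ have the same parity, and we call $c$ {\sl even} or
{\sl odd} accordingly.

The mirror image of $c$ is the crossing $c^*=(-1-k,r)$ of the chords $-1-k$ and
$-1-j$. Passing to $c^*$ changes the sign of $\mu=\frac{j+k+1}2$. So the set
${\cal C}$ of crossings with $0\le\mu\le R$ contains exactly one member of each
pair $\{c,c^*\}$, and $c=c^*$ if and only if $\mu\in R\ZZ$. We put
\[
\theta_c=\frac{d_k-d_j}2=\sum_{l=j+1}^k a_l,\qquad
b_c=\left\{\begin{array}{rl}\tan\theta_c&\mbox{if $c$ is even,}\\
-\cot\theta_c&\mbox{if $c$ is odd.}\end{array}\right.
\]
These numbers do not depend on $x$, and $\theta_{c^*}=\theta_c$.

Let $F_0=\sin a_0$ and $F_j-F_{j-1}=2\sin a_j$. By (\ref{chord}) we get an arclength
parameter on the path if we assign the value $F_j+\xi$ to the point
$e^{id_j}(h_j+i\xi)$ of the $j$-th chord. The total length $L=F_{2R}-F_0$ does not
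depend on $x$. We divide the parameter by $L$ and denote by $t$ and $t'$ the
parameters of a crossing on its first and second chord.

\begin{Lem}\label{param}
Let $c\in{\cal C}$ and $\beta_c=2(-1)^jb_c/L$. There are numbers $\Sigma_c$ and
$\Delta_c$, independent of $x$, such that $(t+t',\,t-t')$ has the following values.
\[
\begin{array}{c|c|c}
 & \mbox{at } c & \mbox{at } c^*\\ \hline
c \mbox{ even} & (\Sigma_c,\ \Delta_c+x\beta_c) & (-\Sigma_c,\ \Delta_c-x\beta_c)\\
c \mbox{ odd} & (\Sigma_c+x\beta_c,\ \Delta_c) & (-\Sigma_c+x\beta_c,\ \Delta_c)
\end{array}
\]
If $\delta$ is small, then $2\Delta_c\notin\ZZ$ for all $c$, and $2\Sigma_c\notin\ZZ$
for all odd $c\ne c^*$.
\end{Lem}

\BoP
At the crossing we have $e^{-i\theta_c}(h_j+i\xi)=e^{i\theta_c}(h_k+i\xi')$. Taking
real and imaginary parts we find
\[
\begin{array}{rcl}
L(t+t')&=&F_j+F_k+(h_k-h_j)\cot\theta_c,\\[2pt]
L(t-t')&=&F_j-F_k+(h_j+h_k)\tan\theta_c .
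\end{array}
\]
Let $\Sigma_c$ and $\Delta_c$ be the values of $t+t'$ and $t-t'$ for $x=0$. The
table follows from $h_j(x)=h_j(0)+(-1)^jx$, $h_{-1-j}(0)=h_j(0)$ and
$F_{-1-j}=-F_j$.

By continuity it is enough to check the last assertion for $\delta=0$. There
$h_j=\cos B$, $F_j=(2j+1)\sin B$ and $L=4R\sin B$, so that
\[
\Sigma_c=\frac\mu R,\qquad
2R\Delta_c=-\ell+\tan\frac{\pi r}{2R}\Big/\tan\frac{\pi s}{2R}.
\]
The quotient of tangents lies strictly between $0$ and $1$. For odd $c$ the number
$\mu$ is an integer, and $2\mu/R\in\ZZ$ implies $\mu\in R\ZZ$.
\EoP

\section{Rational independence of the tangents}\label{secI}

We have $\theta_c=\ell B+\gamma_c\delta+\varepsilon_c\eta$ with
$\gamma_c=\sum_{l=j+1}^k\tau_l$. Here $\varepsilon_c=0$ for even $c$, and
$\varepsilon_c=\pm1$ for odd $c$. The number $2\gamma_c$ is an integer with the
parity of $c$.

\begin{Lem}\label{inj}
A crossing $c\in{\cal C}$ is determined by $r$ and $\gamma_c$.
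\end{Lem}

\BoP
We fix $r$, and hence $\ell$. If $\mu$ increases by $1$, then $\gamma_c$ increases by
$\|y+\frac\ell2\|-\|y-\frac\ell2\|$, where $y=\mu+\frac12$. This is positive for
$0<y<R$, because $\|y\|$ is a decreasing function of $\cos\frac{\pi y}R$ and
\[
\cos\frac{\pi(y-\ell/2)}R-\cos\frac{\pi(y+\ell/2)}R
=2\sin\frac{\pi y}R\,\sin\frac{\pi\ell}{2R}>0 .
\]
\EoP

We regard the $b_c$ as functions of $Z=e^{i\delta}$. Let $E=e^{2i\eta}$ and $Y=Z^R$.
Equation (\ref{eta}) is equivalent to
$\cos\delta\,\cos(\eta-\frac{R\delta}2)=\cos(\eta+\frac{R\delta}2)$, that is to
\begin{equation}\label{EY}
(Z+Z^{-1})(E+Y)=2(EY+1).
\end{equation}
Hence $E$ is the rational function
\begin{equation}\label{E}
E=Z\,\frac{Z^{R+1}+Z^{R-1}-2}{2Z^{R+1}-Z^2-1}.
\end{equation}
With the primitive $R$-th root of unity $\omega=-e^{\pi i/R}$ we get, for both
parities,
\[
b_c=i\,\frac{1-U_c}{1+U_c},\qquad
U_c=(-1)^\ell e^{2i\theta_c}=\omega^rZ^{2\gamma_c}E^{\varepsilon_c}.
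\]
The poles of $b_c$ are the solutions of $U_c=-1$.

\begin{Lem}\label{pole}
If $c$ is odd, then $b_c$ has a pole in $\CC\setminus\{0\}$ which is not a root of
unity.
\end{Lem}

\BoP
First we count all solutions of $U_c=-1$. At a common zero of the numerator and
the denominator of the fraction in (\ref{E}) we have $Y=\frac12(Z+Z^{-1})=Y^{-1}$,
so $Z=\pm1$. These are simple zeros of the numerator. Hence $E$ has at least $R-1$
zeros in $\CC\setminus\{0\}$, counted with multiplicity, and the degree of $U_c$ is
at least $R-1\ge12$. Since $E\sim2Z$ at $0$ and $E\sim Z/2$ at $\infty$, the modulus of
$U_c$ at these two points is $0$, $\frac12$, $2$ or $\infty$. So all solutions lie in
$\CC\setminus\{0\}$.

The function $U_c+1$ is a Laurent polynomial with at most six terms, divided by a
polynomial. By Vandermonde's determinant its zeros in $\CC\setminus\{0\}$ have
multiplicity at most $5$. Hence there are at least three distinct solutions. We
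show that at most two of them are roots of unity.

Let the solution $Z$ be a root of unity. Then the values $E$ and $Y$ are roots of
unity as well. Let $v$ be a $2$-adic valuation of $\overline\QQ$ with $v(2)=1$. For a
root of unity $\zeta$ the value $v(1+\zeta)$ is $\infty$ if $\zeta=-1$, it is $1$ if
$\zeta=1$, it is $\frac12$ if $\zeta=\pm i$, and it is at most $\frac14$ otherwise.
From (\ref{EY}) we get
\[
v(1+Z^2)+v(1+E/Y)\ge1 .
\]
Therefore $Z^8=1$ or $E=Y$ or $E=-Y$.

If $E=Y$, then (\ref{EY}) gives $Z+Z^{-1}=Y+Y^{-1}$, so $Z^{R-1}=1$ or $Z^{R+1}=1$. In
this case, and also if $Z^8=1$, the field $\QQ(Z)$ is generated by a root of unity of
order prime to $R$. But it contains the primitive $R$-th root of unity
$\omega^r=-Z^{-2\gamma_c}E^{-\varepsilon_c}$, which is impossible.

So $E=-Y$, and (\ref{EY}) gives $Y^2=1$. Thus $Z^2$ is an $R$-th root of unity, and
$U_c=-1$ becomes $Z^{2\gamma_c+R}=\omega^{-r}$. The exponent is even, $R$ is prime and
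$\omega^r\ne1$. Hence there is at most one possibility for $Z^2$.
\EoP

The even crossings are handled by a theorem of Okada \cite{O}. For the prime $R$ it
says that, for each $q\ge0$, the values of the $q$-th derivative
\[
\cot^{(q)}\Bigl(\frac{\pi\rho}R\Bigr),\qquad \rho=1,\ldots,\frac{R-1}2,
\]
are linearly independent over $\QQ$. The case $q=0$ is the kind of independence used
in \cite[Lemma 2.4]{LO}.

\begin{Lem}\label{tan}
For each $q\ge0$ the numbers $\tan^{(q)}(\frac{\pi\rho}R)$, $\rho=1,\ldots,\frac{R-1}2$,
are linearly independent over $\QQ$.
\end{Lem}

\BoP
We have $\tan^{(q)}y=\cot^{(q)}y-2^{q+1}\cot^{(q)}2y$. The function $\cot^{(q)}$ has
period $\pi$ and is even or odd. So our numbers arise from Okada's by a matrix
$I-2^{q+1}P$, where $P$ is a signed permutation matrix. It is invertible because the
eigenvalues of $P$ have modulus $1$.
\EoP

\begin{Prop}\label{indep}
If $\delta=\frac\pi n$ and $n$ is sufficiently large, then the numbers $b_c$,
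$c\in{\cal C}$, are linearly independent over $\QQ$.
\end{Prop}

\BoP
We first prove this for the functions $b_c$. Suppose that $\sum\lambda_cb_c$ vanishes
identically, with $\lambda_c\in\QQ$.

1) Let $c$ be odd and let $Z_0$ be a pole as in Lemma \ref{pole}. Then $E(Z_0)$ is
finite and not zero. Assume that also $U_{c'}(Z_0)=-1$ for some
$c'=(j',r')\in{\cal C}$. Recall that $Z_0$ is not a root of unity.
\begin{itemize}
\item If $\varepsilon_{c'}=0$, then $\gamma_{c'}=0$ and $\omega^{r'}=-1$. This is
impossible since $R$ is odd.
\item If $\varepsilon_{c'}=-\varepsilon_c$, then
$\omega^{r+r'}Z_0^{2\gamma_c+2\gamma_{c'}}=1$, and so $\omega^{r+r'}=1$. This is
impossible since $0<r+r'<R$.
\item If $\varepsilon_{c'}=\varepsilon_c$, then
$\omega^{r-r'}Z_0^{2\gamma_c-2\gamma_{c'}}=1$, and so $\gamma_c=\gamma_{c'}$ and
$r=r'$. By Lemma \ref{inj} we have $c'=c$.
\end{itemize}
Hence no other function has a pole at $Z_0$, and $\lambda_c=0$.

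2) Only even crossings are left. For $r=2\rho$ we have
$b_c=\tan(\frac{\pi\rho}R+\gamma_c\delta)$. We differentiate the relation $q$ times at
$\delta=0$ and apply Lemma \ref{tan}. For every even $r$ and every $q\ge0$ this gives
$\sum\lambda_c\gamma_c^q=0$, where the sum runs over the $c\in{\cal C}$ with this $r$.
The $\gamma_c$ in the sum are distinct by Lemma \ref{inj}, so all $\lambda_c$ vanish.

3) Write $b_c=P_c(Z)/Q(Z)$ with fixed polynomials over $\QQ(i,\omega)$. The degree of
$e^{\pi i/n}$ over this field tends to infinity with $n$, so for large $n$ it exceeds
the degrees of $Q$ and of all $P_c$. A rational relation between the values at
$e^{\pi i/n}$ is then a relation between the functions, and hence it is trivial.
\EoP

\section{Every knot occurs in a regular prism}\label{secK}

\begin{Prop}\label{signs}
Let $s\ge3$ be odd, let $R>4s$ be prime and let $n$ be a sufficiently large multiple
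of $2R$. Then every choice of over- and undercrossings in the star polygon
$\{2R/s\}$ is the diagram of a billiard knot in $\Pi_n\times[0,1]$.
\end{Prop}

\BoP
We fix $n$ so that Proposition \ref{path}, Lemma \ref{param} and Proposition
\ref{indep} apply. Over the path $\Gamma(\frac\pi n,x)$ we take the height
$g(mt+\phi)$, where $m$ is a positive integer and
$g(t)=2|t-\lfloor t\rfloor-\frac12|$. This gives a billiard curve in the prism, unless
a maximum or minimum lies over a vertex of the path. Since $g(t)$ is an increasing
function of $\cos2\pi t$, the height difference $g(mt+\phi)-g(mt'+\phi)$ at a crossing
has the sign of $G(m(t+t'),m(t-t'))$, where
\[
G(\Sigma,\Delta)=-\sin\pi(\Sigma+2\phi)\,\sin\pi\Delta .
\]
We have to give this expression a prescribed sign at each crossing.

1) We choose $\phi$ with $2\phi\pm\Sigma_c\notin\ZZ$ for all $c\in{\cal C}$. For a real
variable $\xi$ consider the two functions
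\[
\begin{array}{lll}
G(\Sigma_c,\Delta_c+\xi),&G(-\Sigma_c,\Delta_c-\xi)&\mbox{if $c$ is even,}\\[2pt]
G(\Sigma_c+\xi,\Delta_c),&G(-\Sigma_c+\xi,\Delta_c)&\mbox{if $c$ is odd.}
\end{array}
\]
They are non-zero linear forms in $\cos\pi\xi$ and $\sin\pi\xi$. Their determinant is a
non-zero multiple of $\sin2\pi\Delta_c$ in the even case and of $\sin2\pi\Sigma_c$ in
the odd case. By Lemma \ref{param} it does not vanish if $c\ne c^*$. Hence there is a
value $\xi_c$ at which the first function has the sign prescribed for $c$, and the
second has the sign prescribed for $c^*$. If $c=c^*$ we only use the first function.

2) The $\beta_c$ are linearly independent over $\QQ$ by Proposition \ref{indep}.
Kronecker's theorem \cite[Theorem 444]{HW} gives a real number $X$ such that
$X\beta_c$ is as close as we like to $\xi_c$ modulo $2$, for all $c\in{\cal C}$.

3) By Dirichlet's approximation theorem there are arbitrarily large $m$ such that all
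$(m-1)\Sigma_c$ and $(m-1)\Delta_c$ are as close as we like to $0$ modulo $2$. We put
$x=X/m$. For large $m$ this is small enough for Proposition \ref{path} and for the
diagram to be that of the star polygon.

By the table in Lemma \ref{param}, the pairs $(m(t+t'),m(t-t'))$ at $c$ and $c^*$ are
now close, modulo $2$, to the arguments of $G$ in step 1) with $\xi=\xi_c$. So all
crossings have the prescribed signs. A last small change of $\phi$ keeps these signs
and moves the maxima and minima away from the walls.
\EoP

\begin{Thm}\label{prism}
For every knot $K$ there is a number $N$ such that $K$ is a billiard knot in the prism
over the regular $n$-gon for every multiple $n$ of $N$.
\end{Thm}

\BoP
We write $K$ as a closed braid. After stabilizing we may assume that the number $s$ of
strings is odd and at least $3$. By a theorem of Lamm \cite[Theorem 1.3]{L2} (see also
Manturov \cite{M}), an $s$-string braid whose closure is a knot is conjugate to a braid
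\[
\prod_{l=1}^{M}\Bigl[\ \prod_{j\ {\rm odd}}\sigma_j^{\pm1}
\prod_{j\ {\rm even}}\sigma_j^{\pm1}\Bigr]
\]
with $M\equiv1 \pmod s$ and suitable signs. A block of $s$ brackets is a pure braid,
and it is trivial if the signs are chosen so that the strings lie in separate layers.
Hence $M$ can be increased by any multiple of $s$. By Dirichlet's theorem on primes in
arithmetic progressions we can achieve $M=2R$ with a prime $R>4s$.

The projection of the closed braid is then the star polygon $\{2R/s\}$, compare
\cite[Section 4]{LO} and \cite[Section 2]{KP}. Proposition \ref{signs} applies, and we
take for $N$ a sufficiently large multiple of $2R$.
\EoP

The prisms $\Pi_n\times[0,1]$ converge to the round cylinder. Together with Example
\ref{known}.2 we see that knot types can be lost in the limit:

\begin{Cor}
Each knot is a billiard knot in the prism over the regular $k!$-gon for all large $k$.
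In particular this holds for $5_2$ and $8_{10}$, which are not billiard knots in the
cylinder.\NoP
\end{Cor}

Our paths close only if $n$ is divisible by $2R$, and $R$ depends on the knot. We leave
the following question open.

\begin{Que}
Does each knot occur in $\Pi_n\times[0,1]$ for all sufficiently large $n$? Is there one
$n$ for which this prism contains all knots?
\end{Que}

\end{document}
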